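\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand\BC{{\mathbb C}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\CO{{\mathcal O}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fR{{\mathfrak R}}
\newcommand\fS{{\mathfrak S}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\Si{\Sigma}
\newcommand\bmu{{\boldsymbol\mu}}
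\newcommand\inv{^{-1}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Bad{\operatorname{Bad}}
\newcommand\tr{\operatorname{tr}}

\title[Root systems, spherical triangles and bad primes]
{Cyclotomic root systems, spherical triangles and bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the classification, due to Brou\'e, Corran and Michel,
of the root systems of the irreducible complex reflection groups. One identity
attached to a spherical triangle treats all groups of rank two, over any number
field, and no table of Cartan matrices is needed.

We also simplify the proof of their theorem on bad primes. In particular we show,
with no case analysis, that the factorial of the rank times the connection index
divides the order of any irreducible reflection group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

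The Spetses program \cite{BMM} asks how much of the theory of finite reductive
groups survives when the Weyl group is replaced by a complex reflection group $G$.
Part of that theory depends on a root system, so one wants root systems for $G$,
defined over the integers of a number field.

Lattices stable under complex reflection groups were studied by Popov \cite{Po},
Nebe \cite{Ne} and Feit \cite{Fe}. Building on Nebe's work, Brou\'e, Corran and
Michel \cite{BCM} introduced \emph{cyclotomic root systems}, whose roots are
modules of rank one, and classified them. Their proof has three parts: a
computation for $G(de,e,r)$, another for the dihedral groups over their real field
of definition, and a treatment of the exceptional groups one at a time. The last
part uses the fact that the fields involved have class number one, Cartan matrices
taken from the computer package {\tt CHEVIE}, and the factorization of their
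entries.

Here we prove the classification again (Theorem~\ref{main}), by hand and over any
number field which affords the group. The proof rests on two observations.
\begin{itemize}
\item
Root systems are governed by a few ideals, attached to pairs of conjugacy classes
of reflections. These ideals can be computed after enlarging the field, so class
numbers play no role.
\item
Apart from $G_{26}$ and $G_{28}$, the exceptional groups with several orbits of
hyperplanes have rank two. In rank two the ideals are given by a single formula
(Theorem~\ref{ranktwo}).
\end{itemize}
The formula comes from three reflections whose product is a scalar. Such triples go
back to Shephard and Todd \cite{ST}, and underlie the $J$-groups of Achar and
Aubert \cite{AA}. The idea of rescaling a root system one orbit at a time is taken
from \cite{Ne} and \cite{BCM}.

From their classification, the authors of \cite{BCM} deduce a theorem on \emph{bad
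primes}. If $G$ is well generated, of rank $r$ and connection index $c_G$, they find
by inspection that $r!\,c_G$ divides $|G|$. For spetsial groups they then compare
the quotient with the Schur elements of the Hecke algebra. We prove the divisibility
uniformly, and for all irreducible groups, by averaging over the orbit of a weight
(Theorem~\ref{divides}). We obtain the comparison (Theorem~\ref{bad}) for the
infinite series by counting factors in a formula of Chlouveraki and Jacon \cite{CJ},
which replaces the inductions on symbols of \cite{BCM}. For the 18 exceptional
spetsial groups the comparison still depends, as it does in \cite{BCM}, on the
published Schur elements.

\section{Root systems}

\subsubsection*{Notation and conventions}
Let $k\subset\BC$ be a number field, with ring of integers $\BZ_k$. A
\emph{divisor} of an integral ideal is an integral ideal containing it. Equality and
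divisibility of ideals may be tested after enlarging $k$. For $m>1$ we set
$\zeta_m=\exp(2\pi i/m)$. Recall that $1-\zeta_m$ divides every $1-\zeta_m^a$, that
it is a unit unless $m$ is a prime power, and that
$\prod_{a=1}^{m-1}(1-\zeta_m^a)=m$.

Throughout, $V$ is a $k$-vector space of dimension $r$, and $G\subset\GL(V)$ is a
nontrivial finite irreducible group generated by reflections. The \emph{line} of a
reflection $s$ is $L_s=(1-s)V$. An endomorphism commuting with $G$ has an eigenvalue
in $k$, namely on $L_s$, and so is scalar. Hence $G$ remains irreducible when $k$ is
enlarged. A reflection of $G$ is \emph{distinguished} if its determinant is
$\zeta_e$, where $e$ is the order of the fixator of its hyperplane. Distinguished
reflections are in bijection with their hyperplanes, and with their lines.

\subsection{Families of lattices}
In \cite[\S3]{BCM} a root is a triple $(I,J,\zeta)$. It defines a reflection $s$ of
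determinant $\zeta$, the module $I$ is a $\BZ_k$-lattice in $L_s$, and the coroot $J$
is determined by $s$ and $I$ through the equality
$\BZ_k(1-s)x=\langle x,J\rangle I$ for $x\in V$. When coroots are left out, the
definition of a reduced root system takes the following form.

\begin{definition}
Let $S$ be a set of reflections which generates $G$ and is stable under conjugation.
\begin{enumerate}
\item
A \emph{family} $\fR=(I_s)_{s\in S}$ consists of lattices $I_s$ in $L_s$ such that
$gI_s=I_{gsg\inv}$ for $g\in G$. Its \emph{pairings} are the fractional ideals
$\fn(s,t)$, possibly zero, defined by
$$(1-t)I_s=\fn(s,t)\,I_t\,.$$
\item
A family is a \emph{root system} if all its pairings are integral. It is
\emph{distinguished} if $S$ is the set of distinguished reflections, and
\emph{complete reduced} if $S$ is the set of all reflections.
\item
The \emph{genus} of $\fR$ is the set of families $(\fa I_s)_{s\in S}$, where $\fa$
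is a nonzero fractional ideal.
\end{enumerate}
\end{definition}

Root systems exist: take $I_s=E\cap L_s$, where $E$ is a $G$-stable lattice in $V$.

By a \emph{class} we mean a conjugacy class of $G$ contained in $S$. All families
are obtained from any one of them by multiplying the lattices of each class $A$ by
an arbitrary nonzero fractional ideal $\fa_A$. For $s\in A$ and $t\in B$, this has
the effect
\begin{equation}\label{rescale}
\fn(s,t)\longmapsto \fa_A\fa_B\inv\,\fn(s,t)\,.
\end{equation}
In particular the pairings inside a class are integral in every family, since they
are so in a root system.

\subsection{Two criteria}
Given a family and a subset $\Si\subset S$, set
$$
Q_\Si=\sum_{s\in\Si}I_s\,,\qquad
P_\Si=\{x\in V\mid (1-t)x\in I_t\text{ for all }t\in\Si\}\,.
$$
Then $Q=Q_S$ and $P=P_S$ are the \emph{root lattice} and the \emph{weight lattice}.
The family is a root system if and only if $Q\subset P$. The next lemma has a
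counterpart in \cite[\S3]{BCM}.

\begin{lemma}\label{generators}
Suppose that $\Si$ generates $G$ and meets every class, and that $\fn(s,t)$ is
integral for $s,t\in\Si$. Then the family is a root system, $Q=Q_\Si$, $P=P_\Si$,
and $G$ acts trivially on $P/Q$.
\end{lemma}

\begin{proof}
For $t\in\Si$ we have $(1-t)P_\Si\subset Q_\Si\subset P_\Si$. So $G$ stabilizes
$Q_\Si$ and $P_\Si$, and acts trivially on the quotient. As every element of $S$ is
conjugate to an element of $\Si$, it follows that $Q_\Si=Q$ and $P_\Si=P$.
\end{proof}

For two classes $A$ and $B$ we set
$$\fn_{AB}=\sum_{s\in A,\ t\in B}\fn(s,t)\,.$$
This ideal is not zero, because the lines of $A$ span $V$.

\begin{lemma}\label{pivot}
Fix a class $A$, and set $\fd_B=\fn_{AB}\fn_{BA}$ for every class $B\neq A$. Suppose
that $\fn_{BC}=\fn_{BA}\fn_{AC}$ whenever $A,B,C$ are distinct.
\begin{enumerate}
\item
The ideals $\fd_B$ may be computed, and the hypothesis checked, on any family and
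after enlarging $k$.
\item
The map $\fR\mapsto(\fn_{BA})_{B\neq A}$ is a bijection from the genera of root
systems onto the tuples formed by a divisor of each $\fd_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{rescale}, since pairings commute with extension of
scalars. By \eqref{rescale} again, the map in (2) is a bijection from the genera of
families onto all tuples of nonzero fractional ideals. By the hypothesis, a family is
a root system exactly when all the $\fn_{BA}$ and all the
$\fn_{AB}=\fd_B\fn_{BA}\inv$ are integral.
\end{proof}

The hypothesis is empty if there are at most two classes. If there is a single
class, there is a single genus.

\section{The groups of rank two}

In this section $r=2$ and $S$ is the set of distinguished reflections. Let $n$ be the
order of the image $\overline G$ of $G$ in $\operatorname{PGL}(V)$. For a class $A$,
let $e_A$ be the order of its elements, and set
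$$
m_A=\frac n{|A|}\,,\qquad
v_A=(\zeta_n-\zeta_{m_A})\,\frac{1-\zeta_{e_A}}{1-\zeta_{m_A}}\,.
$$
Here $m_A$ is the order of the stabilizer in $\overline G$ of a line of $A$. It is
therefore a multiple of $e_A$, and $v_A$ is an algebraic integer.

\begin{theorem}\label{ranktwo}
After enlarging $k$, there is a distinguished root system such that
$\fn_{AB}=(v_B)$ for all classes $A\neq B$.
\end{theorem}

\begin{proof}
\emph{The triangle.}
Fix a $G$-invariant positive definite Hermitian form on $\BC\otimes_kV$. Then
$\overline G$ is a finite group of rotations of the sphere $\mathbb P^1(\BC)$. It is
not cyclic, since $G$ is not abelian. We use the classical description of such
groups. There is a spherical triangle of area $2\pi/n$, with angles $\pi/m_1$,
$\pi/m_2$, $\pi/m_3$, whose vertices $L_1,L_2,L_3$ represent the three orbits of
points with nontrivial stabilizer. The stabilizer of $L_j$ is cyclic of order $m_j$,
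and these three stabilizers generate $\overline G$.

Let $s_j$ be the unitary reflection with line $L_j$ and determinant
$\theta_j=\zeta_{m_j}$. We claim that, for a suitable numbering of the vertices,
\begin{equation}\label{triangle}
s_1s_2s_3=z\,,\qquad\text{where }z=\zeta_n\text{ and }z^2=\theta_1\theta_2\theta_3\,.
\end{equation}
To see this, take any spherical triangle, with angles $\varphi_j$ and area
$\Delta=\varphi_1+\varphi_2+\varphi_3-\pi$, and put at its vertices the unitary
reflections of determinants $\exp(2i\varphi_j)$. They act on the sphere as the
rotations through $2\varphi_j$ about the vertices, all in the same sense. For one of
the two cyclic orders, these rotations are $\sigma_2\sigma_3$, $\sigma_3\sigma_1$,
$\sigma_1\sigma_2$, where the $\sigma_j$ are the mirror symmetries in the sides. So
the product of the three reflections is a scalar. Taking determinants shows that it
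is $\pm\exp(i\Delta)$. Now shrink the triangle continuously to a point $L$. The sign
stays constant and $\Delta$ tends to $0$. The scalar tends to $1$, since in the limit
the three reflections fix $L^\perp$ pointwise. So the sign is $+$, which proves
\eqref{triangle}.

The group $\widetilde G=\langle s_1,s_2,s_3\rangle$ also has image $\overline G$.
Comparing determinants, we see that the elements of $G$ and of $\widetilde G$ are the
same up to multiplication by roots of unity. Thus $\widetilde G$ is finite and
irreducible, we may enlarge $k$ so that it acts on $V$, and the two groups act in the
same way on lattices.

\smallskip
\emph{The pairings of the vertices.}
Choose nonzero vectors $\al_j\in L_j\cap V$ with $\al_1+\al_2+\al_3=0$, and write
$(1-s_j)\al_i=c_{ij}\al_j$. Then $c_{jj}=1-\theta_j$ and $c_{1j}+c_{2j}+c_{3j}=0$.
Apply \eqref{triangle} to $\al_3$ and reduce modulo $L_1$. On the quotient $s_1$ acts
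trivially and $\al_2\equiv-\al_3$, so $\theta_3(1+c_{32})=z$. Therefore
$$
c_{32}=\frac{z-\theta_3}{\theta_3}\,,\qquad
c_{12}=-c_{22}-c_{32}=\theta_2-\frac z{\theta_3}=\frac{\theta_2}z\,(z-\theta_1)\,.
$$
Set $u_i=z-\theta_i$, which is not zero since $m_i<n$. The relation \eqref{triangle}
is invariant under cyclic permutation, so $(c_{ij})=(u_i)$ for all $i\neq j$.

Let $A_j$ be the conjugacy class of $s_j$ in $\widetilde G$. These three classes are
distinct. Consider the family on their union for which
$I_{s_j}=\BZ_k\,u_j\inv\al_j$. It satisfies $\fn(s_i,s_j)=(u_j)$ for $i\neq j$. Fix
$j$ and multiply the lattices of $A_j$ by $u_j$. By \eqref{rescale} the pairings of
$s_1,s_2,s_3$ remain integral, so by Lemma~\ref{generators} the new family is a root
system. Hence, in the original family, $u_j$ divides $\fn_{A_iA_j}$ for $i\neq j$.
Thus
$$\fn_{A_iA_j}=\fn(s_i,s_j)=(u_j)\qquad(i\neq j)\,.$$

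\smallskip
\emph{Return to $G$.}
The lines of a class of $G$ are those of exactly one $A_j$, and different classes give
different $j$. Attach to each element of $S$ the lattice just chosen in its line. This
is a family for $G$. If the class $B$ corresponds to $A_j$, then $m_B=m_j$. Each
$t\in B$ is a power of the reflection $\tilde t\in A_j$ with the same line, and
$$1-t=\frac{1-\zeta_{e_B}}{1-\zeta_{m_B}}\,(1-\tilde t\,)\,.$$
So $\fn_{AB}=(v_B)$ for $A\neq B$. These ideals are integral, so the family is a root
system.
\end{proof}

\section{Classification of root systems}

By \cite{ST}, the group $G$ is cyclic, symmetric, one of the monomial groups
$G(de,e,r)$ with $de\geq2$ and $r\geq2$, or one of $G_4,\dots,G_{37}$. If
$G=G(de,e,r)$ then $k$ contains $\zeta_{de}$, except possibly for the dihedral groups
$G(e,e,2)$. The following theorem thus covers all cases. With
Corollary~\ref{count}, it contains the classification of
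\cite[\S\S4, 5 and 9]{BCM}.

\begin{theorem}\label{main}
Below, $\eta$ runs over the $d$-th roots of unity other than $1$.
\begin{enumerate}
\item
The cyclic group $\bmu_d$ has one genus of distinguished root systems. Its genera of
complete reduced systems correspond bijectively to the tuples $(\fa_\eta)$ such that
$\fa_\eta$ is a divisor of $(1-\eta)$ and $\sum_\eta\fa_\eta=\BZ_k$.
\item
Let $G=G(de,e,r)$ with $r\geq2$ and $\zeta=\zeta_{de}\in k$. The genera of complete
reduced systems correspond bijectively to the tuples of integral ideals
$(\fb_0,\fb_1,(\fa_\eta))$ such that
\begin{itemize}
\item $\fb_0$ and $\fb_1$ are coprime divisors of $(1+\zeta)$, both equal to $\BZ_k$
unless $r=2$ and $e$ is even,
\item $\fb_0$ and $\fb_1$ divide $\fa_\eta$, and $\fa_\eta$ divides $(1-\eta)$.
\end{itemize}
The same holds for distinguished systems, if one keeps only $\eta=\zeta_d$ (and no
$\eta$ when $d=1$).
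\item
Over any $k$, the dihedral group $G(e,e,2)$ has one genus if $e$ is odd. If $e$ is
even, its genera correspond bijectively to the divisors of
$(2+\zeta_e+\zeta_e\inv)$.
\item
A symmetric or exceptional group has one genus of distinguished root systems, except
for the following groups, whose genera correspond bijectively to
$$
\begin{array}{ll}
\text{the divisors of }(2)&\text{for }G_5,\ G_{28},\\
\text{the divisors of }(1+i)&\text{for }G_6,\ G_{13},\ G_{15},\\
\text{the ordered pairs of divisors of }(1+i)&\text{for }G_7,\\
\text{the divisors of }(1-\zeta_3)&\text{for }G_{26}.
\end{array}
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1) and (2) are direct computations, as they are in \cite{BCM}.

\smallskip
\emph{The cyclic groups.}
There is one distinguished reflection, hence one distinguished genus. With $V=k$, a
family on all reflections is a tuple of fractional ideals $\fa_\eta$. In each genus
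exactly one family has $\sum\fa_\eta=\BZ_k$. For that family, the condition
$Q\subset P$ reads $1-\eta\in\fa_\eta$ for all $\eta$.

\smallskip
\emph{The groups $G(de,e,r)$.}
Let $(\ep_i)$ be the standard basis. The reflections $t$ are given by
$$
(1-t)x=(1-\eta)x_i\,\ep_i\qquad\text{or}\qquad
(1-t)x=(x_i-\zeta^{-a}x_j)(\ep_i-\zeta^a\ep_j)\quad(i<j)\,.
$$
Those of the first kind form one class for each $\eta$. Those of the second kind form
one class, unless $r=2$ and $e$ is even, when the parity of $a$ separates two classes.
So a family consists of lattices $\fa_\eta\ep_i$ and
$\fb_{a\bmod2}(\ep_i-\zeta^a\ep_j)$, where $\fb_0=\fb_1$ if the second kind forms one
class. In each genus exactly one family has $\fb_0+\fb_1=\BZ_k$. The pairings between
distinct classes are integral if and only if
$$
\fa_\eta\subset\fb_0\cap\fb_1\,,\qquad
(1-\eta)(\fb_0+\fb_1+\fa_{\eta'})\subset\fa_\eta
$$
for all $\eta,\eta'$ and, when the second kind forms two classes,
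$$
(1+\zeta^a)\fb_0\subset\fb_1\,,\qquad(1+\zeta^a)\fb_1\subset\fb_0
\qquad\text{for all odd }a\,.
$$
Since $\fb_0+\fb_1=\BZ_k$, and since $1+\zeta$ divides $1+\zeta^a$ for odd $a$, these
are the conditions in (2).

\smallskip
\emph{The dihedral groups.}
For $e$ odd there is one class. For $e$ even there are two, and $n=e$, $m_A=e_A=2$.
Theorem~\ref{ranktwo} gives $\fd_B=(1+\zeta_e)^2=(2+\zeta_e+\zeta_e\inv)$ as ideals,
and we apply Lemma~\ref{pivot}.

\smallskip
\emph{The exceptional groups of rank two.}
The group $\overline G$ is tetrahedral, octahedral or icosahedral. Up to a unit,
$\zeta_n-\zeta_m$ equals $1-\zeta_n^{n/m-1}$, and we have:
$$
\begin{array}{lccc}
&n&m_1,m_2,m_3&n/m_j-1\\ \hline
G_4,\dots,G_7&12&2,3,3&5,3,3\\
G_8,\dots,G_{15}&24&2,3,4&11,7,5\\
G_{16},\dots,G_{22}&60&2,3,5&29,19,11
\end{array}
$$
Every exponent in the last column other than $3$ is prime to $n$, and so gives a unit.
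Also $e_A=m_A$, unless $m_A=4$ and $e_A=2$. Hence $v_A$ is a unit except in two
situations, in both of which $(v_A)=(1+i)$:
\begin{itemize}
\item $n=12$ and $m_A=3$. This occurs for one class of $G_4$ and $G_6$, and for two
classes of $G_5$ and $G_7$.
\item $m_A=4$ and $e_A=2$. This occurs for one class of $G_{13}$ and $G_{15}$.
\end{itemize}
The group $G_4$ has one class, $G_5$, $G_6$ and $G_{13}$ have two, and $G_7$ and
$G_{15}$ have three. Whenever there are three classes, take for $A$ the one with
$m_A=2$. Then $v_A$ is a unit, so $\fn_{BA}\fn_{AC}=(v_C)=\fn_{BC}$. Thus
Lemma~\ref{pivot} applies in all cases, with $\fd_B=(v_Av_B)$, and gives (4).

\smallskip
\emph{The remaining groups.}
We use the standard presentations \cite[Tables 1--4]{BMR}. They show that there is a
single class, except for $G_{26}$ and $G_{28}$. Each of these two groups has two
classes, and a generating set $\Si\subset S$ in which elements of different classes
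commute, except for one pair $s,t$. That pair satisfies $stst=tsts$, with $\det s=-1$
and $\det t=\zeta_d$, where $d=3$ for $G_{26}$ and $d=2$ for $G_{28}$.

Commuting reflections with distinct lines have pairing zero. So by
Lemma~\ref{generators}, a family is a root system exactly when $\fn(s,t)$ and
$\fn(t,s)$ are integral. Restrict $s$ and $t$ to the plane $L_s+L_t$, where they still
do not commute. There $(st)^2$ commutes with both, and so is scalar, while $st$ is not
scalar. Hence $\tr(st)=0$, and $\fn(s,t)\fn(t,s)$ is generated by
$$\tr\big((1-s)(1-t)\big)=2-\tr s-\tr t=1-\zeta_d\,.$$
By \eqref{rescale}, the map $\fR\mapsto\fn(t,s)$ is then a bijection from the genera
of root systems onto the divisors of $(1-\zeta_d)$.
\end{proof}

\begin{corollary}\label{count}
Let $k$ be the field of definition of $G$, and consider distinguished root systems.
\begin{enumerate}
\item
There are two genera for $G_5,G_6,G_{26},G_{28}$, three for $G_{13},G_{15}$, four for
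$G_7$, and one for each other exceptional group.
\item
If $G$ is exceptional or well generated, every genus contains a \emph{principal}
system, that is, one whose lattices $I_s$ are free.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The field is $\BQ$ for $G_{28}$, $\BQ(\zeta_3)$ for $G_5$ and $G_{26}$,
$\BQ(\zeta_{12})$ for $G_6$ and $G_7$, $\BQ(\zeta_8)$ for $G_{13}$, and
$\BQ(\zeta_{24})$ for $G_{15}$. For $q$ a prime power, $(1-\zeta_q)$ is prime in
$\BZ[\zeta_q]$. For $q=2,4,8$ it stays prime when $\zeta_3$ is adjoined, since
$X^2+X+1$ is irreducible modulo $2$. Finally $(1+i)=(1-\zeta_8)^2$ as ideals.

(2) For $G(d,1,r)$ with $r\geq2$, the representatives found above are principal, since
$1-\zeta_d$ is a unit or a prime. For the other groups, each divisor which labels the
genus is a single pairing $\fn(t,s)$, where $s$ lies in a fixed class and $t$ runs over
representatives of the other classes. (In rank two, take the reflections at the
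vertices of the triangle.) These divisors are principal: this was seen in (1), and in
the dihedral case $2+\zeta_e+\zeta_e\inv$ has norm $1$ or a prime. Since $1-s$ maps
$I_t$ isomorphically onto $\fn(t,s)I_s$, all the lattices of the system are isomorphic.
Multiplication by a suitable ideal makes them all free.
\end{proof}

\section{Connection index}

\subsection{Cartan determinants}
The \emph{connection index} of a root system $\fR$ is the integral ideal $\fc(\fR)$
defined by $\bigwedge^rQ=\fc(\fR)\bigwedge^rP$.

Let $\Si=(s_1,\dots,s_r)$ be reflections which generate a finite group and whose lines
span $V$. Write $(1-s_i)x=\be_i(x)\al_i$, and set
$$C_{ij}=\be_j(\al_i)\,,\qquad c_\Si=\det C\,.$$
Rescaling the $\al_i$ conjugates $C$ by a diagonal matrix, so $c_\Si$ depends only on
$\Si$. By complete reducibility the $s_i$ have no common nonzero fixed vector, so the
$\be_i$ form a basis of $V^*$. Let $(\omega_i)$ be the basis of $V$ dual to $(\be_i)$,
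and $(\varpi_i)$ the basis of $V^*$ dual to $(\al_i)$. Then
$\al_i=\sum_jC_{ij}\omega_j$.

Recall that $G$ is \emph{well generated} if it is generated by $r$ reflections. These
may then be taken distinguished.

\begin{proposition}\label{index}
Let $\fR$ be a root system for $G$.
\begin{enumerate}
\item
The ideal $\fc(\fR)$ divides $c_\Si$ for all $\Si\subset S$ as above. It divides
$\det(1-g)$ for all $g\in G$.
\item
If $\fR$ is distinguished and $\Si\subset S$ generates $G$, then
$\fc(\fR)=(c_\Si)$. So for a well generated group this ideal depends neither on $\fR$
nor on $\Si$. We denote by $c_G$ a generator of it.
\end{enumerate}
\end{proposition}

\begin{proof}
If $I_{s_i}=\fa_i\al_i$, then $Q_\Si=\bigoplus\fa_i\al_i$ and
$P_\Si=\bigoplus\fa_i\omega_i$. Hence
$\bigwedge^rQ_\Si=c_\Si\bigwedge^rP_\Si$. Item (1) follows from the inclusions
$Q_\Si\subset Q\subset P\subset P_\Si$ and $(1-g)P\subset Q$.

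Item (2) follows from Lemma~\ref{generators}, given the standard fact that $\Si$ meets
every class $A$. We recall its proof. The group $G$ stabilizes the line spanned by the
product $f$ of the equations of the hyperplanes of $A$. An element of $S\setminus A$
fixes a point where $f\neq0$, and so fixes $f$. An element of $A$ does not fix $f$,
which vanishes to order one on its hyperplane. So $S\setminus A$ does not generate $G$.
\end{proof}

\begin{example}\label{series}
For $\fS_{r+1}$ we have the classical value $c_G=r+1$. The groups $G(d,1,r)$ and
$G(d,d,r)$ are generated by the adjacent transpositions and one more reflection $s_r$.
So $c_\Si=\det(\al_1,\dots,\al_r)\det(\be_1,\dots,\be_r)$ is the sum of the coordinates
of $\al_r$ times the sum of those of $\be_r$. With $\al_r=\ep_r$, respectively
$\al_r=\ep_{r-1}-\zeta_d\ep_r$, we get
$$c_{G(d,1,r)}=1-\zeta_d\,,\qquad c_{G(d,d,r)}=(1-\zeta_d)(1-\zeta_d\inv)\,.$$
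\end{example}

\subsection{The order of the group}

\begin{theorem}\label{divides}
For every root system $\fR$ of an irreducible reflection group $G$ of rank $r$, the
ideal $r!\,\fc(\fR)$ divides $|G|$. In particular, if $G$ is well generated then
$r!\,c_G$ divides $|G|$.
\end{theorem}

\begin{proof}
Call $\Si=(s_1,\dots,s_r)$ \emph{connected} if the $\al_i$ form a basis and, for each
$j>1$, we have $C_{ij}\neq0$ for some $i<j$. There is a connected sequence in $S$:
by irreducibility we can choose successively $s_j\in S$ which does not stabilize the
span of $\al_1,\dots,\al_{j-1}$. By Proposition~\ref{index}(1) and Lagrange's theorem,
it is enough to prove the following statement.

\smallskip
\emph{If a connected sequence $\Si$ generates a finite group $H$, then
$N_\Si=|H|/(r!\,c_\Si)$ belongs to $\BZ_k$.}
\smallskip

We use induction on $r$. For $r=1$ the statement says that $1-\zeta$ divides the order
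of the root of unity $\zeta$. Let $r>1$, and let $H'$ be generated by
$\Si'=(s_1,\dots,s_{r-1})$. This finite group is trivial on $V/\ker\varpi_r$, hence
faithful on $\ker\varpi_r$, where $\Si'$ is connected. So $N_{\Si'}\in\BZ_k$, and it
suffices to show that $\nu=N_\Si/N_{\Si'}$ is integral.

The group $H'$ fixes $\omega_r$ and $\varpi_r$. So the formula
$$T(x)=\sum_{g\in H/H'}\varpi_r(g\inv x)\,g\omega_r$$
defines an endomorphism which commutes with $H$. It stabilizes each line $k\al_i$, and
has the same eigenvalue on $\al_i$ and $\al_j$ when $C_{ij}\neq0$. Thus $T$ is scalar.
By Cramer's rule $\varpi_r(\omega_r)=(C\inv)_{rr}=c_{\Si'}/c_\Si$, so the scalar is
$$\frac{\tr T}r=\frac{|H|}{|H'|}\cdot\frac{c_{\Si'}}{r\,c_\Si}=\nu\,.$$

Let $\CO$ be the localization of $\BZ_k$ at a maximal ideal. Take an $H$-stable
$\CO$-lattice $E$, and choose for $\al_i$ a generator of $E\cap L_{s_i}$. Then $C$ has
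entries in $\CO$. Among $C_{12},\dots,C_{1r}$, let $C_{1j}$ have least valuation. It is
not zero, since $C_{12}\neq0$. Divide $\al_1$ by it, and multiply $\be_1$ by it. The
matrix $C$ still has entries in $\CO$, and now $\be_j(\al_1)=1$. Hence
$$\nu=\be_j(T\al_1)=\sum_{g\in H/H'}\varpi_r(g\inv\al_1)\,\be_j(g\omega_r)\,.$$
As $C$ has entries in $\CO$, the group $H$ stabilizes $\bigoplus\CO\al_i$ and
$\bigoplus\CO\be_i$. So every term of the sum lies in $\CO$. This holds for every
maximal ideal, and therefore $\nu\in\BZ_k$.
\end{proof}

\begin{remark}
For a Weyl group, $\nu$ is up to normalization the Dynkin index \cite{Dy} of the orbit
of a fundamental weight; see also \cite{BNZ}. For instance $\nu=60$ for
$E_7\subset E_8$. The classical proof of the theorem for Weyl groups uses instead the
volume of an alcove \cite[Ch.~VI, \S2, Proposition~7]{Bo}.
\end{remark}

\section{Bad numbers}

Let $G$ be an irreducible \emph{spetsial} group: a symmetric group, a group $G(d,1,r)$
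or $G(d,d,r)$, or one of the 18 groups of Appendix~\ref{table}. These groups are well
generated. By Theorem~\ref{divides},
$$N_G=\frac{|G|}{r!\,c_G}$$
is an algebraic integer. Its prime divisors are the \emph{bad prime ideals} of
\cite[\S8]{BCM}.

For an irreducible character $\chi$ of the spetsial Hecke algebra, let $f_\chi$ be the
content of the Schur element $S_\chi\in\BZ_k[x,x\inv]$, that is, the ideal generated
by its coefficients. Let $\Bad_G$ be the least common multiple of the $f_\chi$. The
unipotent degrees of the principal series are the quotients $D_\chi=P_G/S_\chi$, where
the Poincar\'e polynomial $P_G\in\BZ[x]$ is monic. So by Gauss's lemma $\Bad_G$ is the
largest ideal $\fa$ with $\fa D_\chi\subset\BZ_k[x]$ for all $\chi$, as in \cite{BCM}.

\begin{theorem}\label{bad}
For an irreducible spetsial group $G$,
\begin{enumerate}
\item $\Bad_G$ divides $N_G$,
\item every prime ideal dividing $N_G$ divides $\Bad_G$.
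\end{enumerate}
\end{theorem}

We first recall the Schur elements of the infinite series. Consider the Ariki--Koike
algebra of $G(d,1,r)$ with parameters $x$ and $Q_0,\dots,Q_{d-1}$. Its characters are
indexed by the $d$-tuples of partitions $\la=(\la^0,\dots,\la^{d-1})$ of total size
$r$. For a node $y=(i,j)$ of $\la^s$, set
$h_y^{s,t}=\la^s_i-i+(\la^t)'_j-j+1$, where the prime denotes the conjugate partition.
Thus $h_y^{s,s}>0$ is the usual hook length. By \cite[Theorem~3.2]{CJ}, up to a sign
and a power of $x$,
\begin{equation}\label{hook}
S_\la=\prod_{s}\ \prod_{y\in\la^s}\Big(\frac{x^{h_y^{s,s}}-1}{x-1}
\prod_{t\neq s}\big(x^{h_y^{s,t}}Q_sQ_t\inv-1\big)\Big)\,.
\end{equation}
Write $\zeta=\zeta_d$. The spetsial algebra of $G(d,1,r)$ corresponds to $Q_0=x$ and
$Q_s=\zeta^s$ for $s\neq0$. For $G(d,d,r)$ one takes $Q_s=\zeta^s$ for all $s$. By
Clifford theory (\cite{BK}, \cite[\S1.3]{Ch}), its Schur elements are then the
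$\gamma S_\la/d$, where $\gamma$ is the order of the stabilizer of $\la$ under cyclic
shifts of the components.

\begin{proof}[Proof of Theorem~\ref{bad}]
All equalities are up to units. For a symmetric group $N_G=1$, and \eqref{hook} with
$d=1$ gives $\Bad_G=1$.

Let $d\geq2$. The last factors in \eqref{hook} are indexed by triples $(s,y,t)$ and
have the form $\zeta^{s-t}x^a-1$. Here $a=h_y^{s,t}$ for $G(d,d,r)$, and
$a=h_y^{s,t}+\delta_{s,0}-\delta_{t,0}$ for $G(d,1,r)$. Call the triple \emph{active}
if $a\neq0$. The factor has content $1$ if the triple is active, and $1-\zeta^{s-t}$
otherwise. The product of the $1-\zeta^{s-t}$ over all triples is $d^r$. So $S_\la$
has content
$$
d^r/\pi_\la\,,\qquad\text{where}\quad
\pi_\la=\prod_{(s,y,t)\text{ active}}(1-\zeta^{s-t})\,.
$$
Each factor of $\pi_\la$ is a multiple of $1-\zeta$.

\smallskip
\emph{The case of $G(d,1,r)$.}
Here $N_G=d^r/(1-\zeta)$, so for (1) we need one active triple. If $\la^0$ is not
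empty, take $(0,(1,1),1)$, for which $a>0$. Otherwise take a nonempty $\la^s$ and the
triple $(s,(1,\la_1^s),0)$, for which $a=-1$.

For (2), take $\la^1=(r)$. If $r=1$, only the triple with $t=0$ is active, and
$f_\chi=N_G$. If $r\geq2$, there is exactly one inactive triple for each $t\neq1$, and
$f_\chi=d$.

\smallskip
\emph{The case of $G(d,d,r)$.}
Here $r\geq2$, $(d,r)\neq(2,2)$ and $N_G=d^{r-1}/(1-\zeta)^2$. For (1) we must show
that $\gamma(1-\zeta)^2$ divides $\pi_\la$.

Suppose $\gamma=1$. Then two active triples suffice. If two components $\la^s$ and
$\la^t$ are nonempty, take $(s,(1,1),t)$ and $(t,(1,1),s)$. If only $\la^s$ is
nonempty, then $h_y^{s,t}$ takes the values $1-i,\dots,\la_i^s-i$ along row $i$. So
there are $(d-1)(r-\delta)$ active triples, where $\delta\leq\sqrt r$ is the number of
diagonal nodes of $\la^s$. Under our assumptions $(d-1)(r-\delta)\geq2$.

Suppose $\gamma>1$. If the shift by $t-s$ fixes $\la$, then $h_y^{s,t}$ is a usual hook
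length and the triple is active. These triples contribute a factor $\gamma$ for each
node, so $\gamma^r$ divides $\pi_\la$. It remains to see that $(1-\zeta)^2$ divides
$\gamma^{r-1}$. The latter is a product of $(\gamma-1)(r-1)$ multiples of $1-\zeta$,
which leaves only the case $\gamma=r=2$. Then $d$ is even and $d>2$. If $4$ divides $d$
we use $2=(1-i)(1+i)$, and otherwise $1-\zeta$ is a unit.

For (2), suppose first that $d\geq3$, and take $\la^0=(r-1)$, $\la^1=(1)$, so that
$\gamma=1$. The inactive triples are $(0,(1,r-1),t)$ and $(1,(1,1),t)$ for $t\neq0,1$,
together with $(0,(1,r-1),1)$ if $r\geq3$. So $f_\chi=N_G$ if $r=2$. If $r\geq3$ then
$f_\chi=d/(1-\zeta)$, whose square is a multiple of $d$ because $(1-\zeta)^2$ divides
$d$. Finally let $d=2$, so that $N_G=2^{r-3}$. We may assume $r\geq4$, and then
$\la^0=(r-2,2)$ gives $\delta=2$ and $f_\chi=2$.

\smallskip
\emph{The exceptional groups.}
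Let $d_1\leq\dots\leq d_r=h$ be the degrees of $G$, whose product is $|G|$. The group
contains a $\zeta_h$-regular element, and the eigenvalues of this element are the
$\zeta_h^{1-d_j}$ (\cite[\S\S4--5]{Sp}, \cite[Chapter~11]{LT}). By
Proposition~\ref{index}(1), $c_G$ divides
$$c'_G=\prod_j(1-\zeta_h^{d_j-1})\,.$$
In the table of Appendix~\ref{table}, $c'_G\Bad_G$ divides $|G|/r!$, which gives (1).
Moreover $|G|/r!$ divides a power of $\Bad_G$, which gives (2).
\end{proof}

\appendix
\section{A table for the exceptional spetsial groups}\label{table}

This table is used only in the last paragraph of the proof of Theorem~\ref{bad}. The
third and fourth columns are computed from the degrees, up to units. The last column is
quoted data, which we have not recomputed. The numbers $f_\chi$ are listed in
\cite[\S3]{MR}, and can also be read from the unipotent degrees in \cite{BMM}. We give
their least common multiples as they are recorded in \cite[Appendix~B]{BCM}.
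$$
\begin{array}{l|l|r|c|c}
G&\text{degrees}&|G|/r!&c'_G&\Bad_G\\ \hline
G_4&4,6&12&2&2\sqrt{-3}\\
G_6&4,12&24&1+i&4\sqrt3\\
G_8&8,12&48&1&12\\
G_{14}&6,24&72&1&12\sqrt{-2}\\
G_{23}=H_3&2,6,10&20&2&2\sqrt5\\
G_{24}&4,6,14&56&1&2\sqrt{-7}\\
G_{25}&6,9,12&108&\sqrt{-3}&6\\
G_{26}&6,12,18&216&1&18\sqrt{-3}\\
G_{27}&6,12,30&360&1&6\sqrt5\\
G_{28}=F_4&2,6,8,12&48&1&24\\
G_{29}&4,8,12,20&320&1&20\\
G_{30}=H_4&2,12,20,30&600&1&120\\
G_{32}&12,18,24,30&6480&1&120\sqrt{-3}\\
G_{33}&4,6,10,12,18&432&2&6\\
G_{34}&6,12,18,24,30,42&54432&1&42\\
G_{35}=E_6&2,5,6,8,9,12&72&3&6\\
G_{36}=E_7&2,6,8,10,12,14,18&576&2&6\\
G_{37}=E_8&2,8,12,14,18,20,24,30&17280&1&120
\end{array}
$$

\end{document}
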